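\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathbf c}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[The digits of polynomial values]{A local--global principle for the digits of polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stolarsky's conjecture, proved by Hare, Laishram and Stoll, says that $n^h$ can have a much smaller digit sum than $n$. We ask which digit statistics polynomial values can have at all. For any base $q$ and any integer polynomials $p_1,\dots,p_r$ of distinct degrees with positive leading coefficients, we show that the exact number of occurrences of every block of $k$ digits in $p_1(n),\dots,p_r(n)$ can be prescribed simultaneously. As long as all blocks have positive frequency, the only arithmetic obstruction is a congruence modulo $q-1$. For example, every long binary word in which both digits have positive frequency is an anagram of an $h$-th power. We also show that arbitrary almost periodic words can be matched by $p_1(n),\dots,p_r(n)$ in almost all positions.
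\end{abstract}

\maketitle

\section{Introduction}

Fix a base $q\ge2$ and write $s_q(n)$ for the sum of the $q$-ary digits of $n$. The digits of a typical value $p(n)$ of an integer polynomial look random, as the central limit theorem of N.~L.~Bassily and I.~K\'atai~\cite{BK} shows. Finer questions are much harder. Gelfond's problem~\cite{Ge} on the distribution of $s_q(p(n))$ in residue classes was solved by C.~Mauduit and J.~Rivat~\cite{MR} for squares; see~\cite{DMR} for large prime bases and~\cite{Sp} for the parity of $s_2(n^3)$. For general $p$ and $q$, lower bounds for the number of $n$ with $s_q(p(n))$ in a given class are due to C.~Dartyge and G.~Tenenbaum~\cite{DT} and to T.~Stoll~\cite{St12}, who also studied a block counting function in residue classes~\cite{St16}.

Our subject is the extremal side of the theory: how far from random can the digits of $p(n)$ be? K.~Stolarsky~\cite{St78} conjectured that
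\[
 \liminf_{n\to\infty}\frac{s_2(n^h)}{s_2(n)}=0\qquad(h\ge2),
\]
and proved this for $h=2$. K.~G.~Hare, S.~Laishram and T.~Stoll~\cite{HLS} proved it for all bases and all polynomials of degree at least $2$ with positive leading coefficient. In the opposite direction, B.~Lindstr\"om~\cite{Li} found values of $p$ whose binary digits are almost all $1$. Later, M.~Madritsch and T.~Stoll~\cite{MS} showed that the ratios $s_q(p_1(n))/s_q(p_2(n))$ are dense in $[0,\infty)$ when $p_1$ and $p_2$ have distinct degrees, and J.~C.~Saunders~\cite{Sa} showed that $s_q(n^2)/s_q(n)$ takes every positive rational value.

These results concern one statistic, the digit sum, which can be steered by long runs of the digits $0$ and $q-1$. They leave open whether polynomial values obey some other constraint. Can $99\%$ of the decimal digits of a large fifth power be sevens? Can $n$ have the block frequencies of a random integer while $n^2$ has hardly any nonzero digits? We show that, for positive frequencies, casting out nines is the only constraint.

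Except in Theorem~\ref{thm:equal}, we fix polynomials
\[
 p_i(x)=\sum_{j=0}^{h_i}a_{ij}x^j\in\Z[x]\qquad(1\le i\le r)
\]
with positive leading coefficients and degrees $1\le h_1<\dots<h_r=h$. Let $k\ge1$. For an integer $y\ge0$, pad its expansion with zeros on both sides, and let $\cc(y)$ be the vector that records how often each of the $q^k-1$ nonzero words of length $k$ occurs. This vector determines $s_q(y)$, and hence $y$ modulo $q-1$.

\begin{theo}\label{thm:main}
For every $k\ge1$ and $\eps>0$ there are $\alpha>0$ and $N_0$ with the following property. Let $N\ge N_0$. For $1\le i\le r$, let $y_i\le N^{h_i}/\eps$ be a positive integer whose unpadded expansion contains every word of length $k$ at least $\eps\log_qN$ times. Then the system
\[
 \cc(p_i(n))=\cc(y_i)\qquad(1\le i\le r)
\]
has an integer solution $n\in[N,N+N^{1-\alpha}]$ if and only if the congruences
\begin{equation}\label{local}
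 p_i(x)\equiv y_i\pmod{q-1}\qquad(1\le i\le r)
\end{equation}
have a common solution.
\end{theo}

This is proved in Section~\ref{sec:main}. Since the interval is short, the number of solutions in $[N,2N]$ is at least a power of $N$. Taking $p_1=x$, $p_2=p$ and $k=1$, we recover Stolarsky's conjecture, together with a count of the kind given in~\cite{HLS}. The simplest case of the theorem is a statement about anagrams.

\begin{cor}\label{cor:anagram}
Let $p\in\Z[x]$ be nonconstant with positive leading coefficient, and let $\eps>0$. Let $y$ be a sufficiently large integer in which every digit has frequency at least $\eps$. Then the digits of $y$ can be permuted to give the expansion of a value of $p$ if and only if $p(x)\equiv y\pmod{q-1}$ is solvable.
\end{cor}

\begin{proof}
The condition is clearly necessary. If it holds and $y$ has $L$ digits, choose a large real $N$ with $p(N)=q^{L-1}$. Theorem~\ref{thm:main}, with $k=1$ and a smaller $\eps$, gives a value $p(n)$ with the same nonzero digits as $y$. As $N\le n\le N+N^{1-\alpha}$, this value has $L$ digits, so the numbers of zeros agree too.
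\end{proof}

The usual probabilistic model predicts the opposite. If one digit dominates, then $y$ has only $y^\delta$ anagrams with $\delta$ small. The expected number of $h$-th powers among them is about $y^{\delta-1+1/h}$, which tends to $0$.

Our second result prescribes where the digits occur, and it allows zero frequencies. Let $\dist(y,y')$ be the number of positions at which the expansions of $y$ and $y'$ differ. Thus $\dist(y,q^Py)$ is small when $P$ is an almost period of $y$.

\begin{theo}\label{thm:pos}
There is a constant $C$, depending only on $q$ and the $p_i$, with the following property. Let $0<\eps<1$, and let $L\ge C$ and $P$ be integers with $\log L\le P\le\eps L$. Suppose that the integers $y_i$ satisfy
\[
 0\le y_i<q^{h_iL},\qquad \dist(y_i,q^Py_i)\le\eps L\qquad(1\le i\le r).
\]
Then at least $q^P$ integers $n$ with exactly $L$ digits satisfy
\[
 \dist(p_i(n),y_i)\le C\Bigl(\eps^{1/3}+\frac1P\Bigr)L\qquad(1\le i\le r).
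\]
\end{theo}

The proof is in Section~\ref{sec:pos}. For $h\ge2$ some hypothesis on the $y_i$ is needed, since there are $q^{hL}$ choices for $y_r$ and fewer than $q^L$ for $n$.

\begin{cor}\label{cor:per}
Suppose that each $y_i$, written with $h_iL$ digits, consists of a bounded number of periodic stretches of bounded period. Then, for large $L$, some $n$ with $L$ digits satisfies $\dist(p_i(n),y_i)\ll L^{3/4}$ for all $i$.
\end{cor}

\begin{proof}
Take $P\asymp L^{1/4}$ divisible by all the periods, and $\eps\asymp L^{-3/4}$.
\end{proof}

For instance, there are $n$ such that, for each $j=1,\dots,9$, almost all decimal digits of $n^j$ are equal to $j$.

The paper~\cite{HLS} ends by asking about $s_q(p_1(n))/s_q(p_2(n))$ for two arbitrary polynomials. In Section~\ref{sec:equal} we remove the hypothesis of distinct degrees from the theorem of~\cite{MS}.

\begin{theo}\label{thm:equal}
Let $p_1,\dots,p_r\in\Z[x]$ have positive leading coefficients and arbitrary degrees, and suppose that $1,p_1,\dots,p_r$ are linearly independent. Then every point of $[0,q-1]^r$ is a limit point of the sequence
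\[
 \frac1{\log_qn}\bigl(s_q(p_1(n)),\dots,s_q(p_r(n))\bigr).
\]
In particular, if $r\ge2$, the ratios $s_q(p_1(n))/s_q(p_2(n))$ are dense in $[0,\infty)$.
\end{theo}

As in~\cite{Li,HLS}, we obtain $n$ by evaluating a polynomial at powers of $q$, so that its terms do not interfere. The new ingredient is Proposition~\ref{prop:key}. It says that the powers $f,f^2,\dots,f^h$ of a single polynomial can be given independently chosen, piecewise constant coefficients outside a sparse set of exponents. The proofs are elementary and self-contained. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\|f\|$ for the sum of the absolute values of the coefficients of a Laurent polynomial $f$ in any number of variables. Implied constants in this section depend only on the $p_i$.

We first prescribe the constant terms of the powers of a Laurent polynomial. In the next lemma $u$ and $w$ are indeterminates, $\mathbf t$ is a finite family of indeterminates, and $\mathcal R=\Z[\mathbf t,u,w]$. For a Laurent polynomial over $\mathcal R$, we denote its constant term, an element of $\mathcal R$, by $\CT$.

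\begin{lem}\label{lem:ct}
There is a positive integer $B=B(h)$ such that the following holds. Let $E$ be a positive multiple of $h!$. For $1\le j\le h$, let $Z_j\in h!\,\mathcal R$ have degree at most $1$ in $\mathbf t$, at most $1$ in $u$, and at most $jE$ in $w$. Then there is $\psi\in\mathcal R[z,z^{-1}]$, with exponents of $z$ in $[-B,B]$, such that
\[
 \CT(\psi^j)=Z_j\qquad(1\le j\le h).
\]
It has degree at most $h!$ in $\mathbf t$, at most $h!$ in $u$, and at most $E$ in $w$, and $\|\psi\|\le(2+\max_j\|Z_j\|)^{O(1)}$.
\end{lem}

\begin{proof}
We begin with several variables $z_{j\nu}$ in place of $z$. Put $\psi_1=Z_1$ and, for $2\le j\le h$,
\[
 \psi_j=\psi_{j-1}+\sum_{\nu=0}^{j-1}\Bigl(w^{\nu E/(j-1)}z_{j\nu}^{-1}+\beta_{j\nu}z_{j\nu}^{\,j-1}\Bigr),
\]
where $\beta_{j\nu}\in\mathcal R$ has degree at most $E$ in $w$. A product of terms in which $z_{j\nu}$ occurs and cancels needs at least $j$ factors containing $z_{j\nu}$. Hence $\CT(\psi_j^i)=\CT(\psi_{j-1}^i)$ for $i<j$, while
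\[
 \CT(\psi_j^j)=\CT(\psi_{j-1}^j)+j\sum_{\nu=0}^{j-1}w^{\nu E}\beta_{j\nu}.
\]
Suppose inductively that the earlier $\beta$'s are divisible by $h!/(j-1)!$. Each product contributing to $\CT(\psi_{j-1}^j)$ contains one of them or $Z_1$. So $Z_j-\CT(\psi_{j-1}^j)$ is divisible by $h!/(j-1)!$, and it has degree at most $jE$ in $w$. Cutting it into $j$ pieces, we find $\beta_{j\nu}$, divisible by $h!/j!$, with $\CT(\psi_j^j)=Z_j$. The degrees of $\psi_j$ in $\mathbf t$ and in $u$ are at most $j!$, and the bound on the norm also follows by induction.

To obtain $\psi$ from $\psi_h$, replace the $z_{j\nu}$ in some order by $z$, $z^{h^2+1}$, $z^{(h^2+1)^2},\dots$. In a product of at most $h$ terms, each $z_{j\nu}$ has an exponent of absolute value at most $h^2$. So no new constant terms arise.
\end{proof}

Now let $2\le d\le D$ be integers. We call a polynomial in $x$ \emph{sparse} if only $O(Dd)$ powers of $x$ occur in it. The polynomials below have degree of order $Dd^2$.

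\begin{prop}\label{prop:key}
There are positive integers $m$ and $C_0$, depending only on the $p_i$, such that the following holds for all $2\le d\le D$. Let $\mathbf t=(t_{i,e})$, where $1\le i\le r$ and $0\le e<h_iD$, be indeterminates. Then there is $f\in\Z[\mathbf t][x]$ such that
\begin{enumerate}
\item[(a)] $\deg_xf\le(D+C_0)d^2$, $\deg_{\mathbf t}f\le C_0$ and $\|f\|\le D^{C_0}$;
\item[(b)] for each $i$ there is a sparse $S_i\in\Z[\mathbf t][x]$ with
\[
 p_i(f)=m(1+x+\dots+x^{d^2-1})\sum_{e<h_iD}t_{i,e}\,x^{ed^2}+S_i;
\]
\item[(c)] $(1-x)f^j$ is sparse for $0\le j\le h$.
\end{enumerate}
\end{prop}

The case $p_1=x$, $p_2=x^2$, $t_{2,e}=0$ yields polynomials whose squares have far fewer terms. That phenomenon goes back to R\'enyi and Erd\H os~\cite{Er}; see also~\cite{CD}.

\begin{proof}
The matrix $(a_{i,h_l})_{i,l}$ is lower triangular with nonzero diagonal. Hence there are integers $m_0\ge1$ and $c_{jl}$, with $c_{jl}=0$ for $j<h_l$, such that $\sum_{j\ge1}a_{ij}c_{jl}$ equals $m_0$ if $i=l$ and $0$ otherwise. Put $m=h!\,m_0$ and
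\[
 Y_j=h!\,u\sum_lc_{jl}\sum_et_{l,e}w^e\in\mathcal R\qquad(1\le j\le h).
\]
Then $\deg_wY_j<jD$ and
\begin{equation}\label{linear}
 \sum_{j\ge1}a_{ij}Y_j=mu\sum_et_{i,e}w^e.
\end{equation}
Let $A=h\cdot h!$ and $W=(1-w)^{2AB}$. Division with respect to $w$ gives $Y_j=W^jZ_j+R_j$, where $\deg_wR_j=O(1)$ and $\|Z_j\|\le D^{O(1)}$. Apply Lemma~\ref{lem:ct} to the $Z_j$ with $E=h!\lceil D/h!\rceil$. Let $f$ be the image of $W\psi$ under the substitution
\[
 w=x^{d^2},\qquad u=\frac{1-w}{1-x},\qquad z=\frac{(1-x)^A}{(1-x^d)^{2A}}.
\]
For $1\le j\le h$, the power $f^j$ is the sum of $W^jZ_j=Y_j-R_j$ and of $O(1)$ expressions
\[
 G(w)W^ju^az^b,\qquad 0\le a\le A,\quad 0<|b|\le jB,
\]
where $G\in\Z[\mathbf t][w]$ has degree at most $jE$. The point of the substitution is that these are sparse for either sign of $b$. If $b>0$, the expression equals
\[
 \frac{G(w)(1-w)^aW^j}{(1-x^d)^{2Ab}}\cdot(1-x)^{Ab-a}.
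\]
This is a polynomial of degree $O(Dd)$ in $x^d$, times a polynomial of bounded degree in $x$. If $b<0$, it equals
\[
 G(w)(1-w)^aW^j\cdot\frac{(1-x^d)^{2A|b|}}{(1-x)^{A|b|+a}}.
\]
This is a polynomial of degree $O(D)$ in $w$, times a polynomial of degree $O(d)$ in $x$.

For $j=1$ these formulas show that $f$ is a polynomial and satisfies (a). Since $R_j$ has degree $O(d^2)$ in $x$, they also show that $f^j-Y_j$ is sparse. Now (b) follows from~\eqref{linear}, and (c) follows from $(1-x)u=1-w$.
\end{proof}

The last lemma of this section says that a sparse error changes few digits.

\begin{lem}\label{lem:carry}
Let $X\ge3$ and $c\ge1$ be integers, and let $y=\sum_{0\le e<E}b_eX^e$ with integers $1\le b_e\le X-2$. Let $S\in\Z[x]$ have $J$ nonzero terms, with $\|S\|\le X^c$ and $y+S(X)\ge0$. Then the $e$-th digit of $y+S(X)$ in base $X$ is $b_e$ for all but at most $(c+1)J$ indices $e<E$.
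\end{lem}

\begin{proof}
Suppose that $S$ has no exponent in $[e-c,e]$. The case $e=0$ is clear, so let $e\ge1$. The terms of $S(X)$ of index below $e$ have a sum of absolute value at most $X^{e-1}$. Those of $y$ have a sum in $[X^{e-1},X^e-X^{e-1})$. The total lies in $[0,X^e)$, so no carry reaches position $e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We shall construct integers $n$ for which each $p_i(n)$ is made of boundedly many periodic stretches with short junctions between them. The block counts then depend linearly on the lengths of the stretches. Proposition~\ref{prop:key} shows that this linear map is invertible and reaches the required frequencies. That leaves a congruence condition, which we meet by changing the junctions.

Let $V$ be the space of real vectors $(v_\omega)$, indexed by the nonzero words of length $k$, such that $\sum_av_{a\omega'}=\sum_av_{\omega'a}$ for every word $\omega'$ of length $k-1$. Here $a$ runs over the digits, and the zero word is omitted from both sums. Let $\Lambda$ be the lattice of integer points of $V$. Then $\cc(y)\in\Lambda$ for all $y$. Let $\Pi$ be the open subset of $V$ on which all coordinates are positive and their sum is less than $1$.

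Let $\G$ be the ring of rationals with denominator coprime to $q$. For $\sigma\in\G$ the fractional part $\{\sigma\}$ has a purely periodic expansion. We let $\varphi(\sigma)\in V$ record the frequencies of the nonzero words of length $k$ in it. Thus $\varphi(0)=0$, and $T\varphi(\sigma)\in\Lambda$ if $(q^T-1)\sigma\in\Z$.

Every rational point of $\Pi$ has the form $\varphi(\sigma)$. Indeed, give the remaining weight to the zero word, clear denominators, and take an Eulerian circuit in the de Bruijn graph with these edge multiplicities. Since $m\G+\Z=\G$, we may even take $\sigma\in m\G$.

\begin{lem}\label{lem:count}
Let $Q=q^T$, and let $\mathcal Q$ be the set of nonnegative integer multiples of $1/(Q-1)$. There are vectors $\Delta(\sigma,\rho)$ for $\sigma,\rho\in\mathcal Q$, depending on $\sigma$ only modulo $1$, with the following properties.
\begin{enumerate}
\item[(a)] $\Delta(\sigma,\rho)\ll_{Q,k}\log(\rho+2)$, and $\Delta(0,b)=\cc(b)$ for integers $b\ge0$.
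\item[(b)] Let $\rho_1,\dots,\rho_J\in\mathcal Q$ have partial sums $\sigma_0=0,\sigma_1,\dots,\sigma_J$, with $\sigma_J\in\Z$. Let $e_1>\dots>e_J\ge0$ be integers with
\[
 e_{j-1}-e_j\ge\log_Q(\rho_j+1)+k+1\qquad(2\le j\le J).
\]
Then $y=\sum_j\rho_jQ^{e_j}$ is an integer, and
\[
 \cc(y)=T\sum_{j=1}^{J-1}(e_j-e_{j+1})\varphi(\sigma_j)+\sum_{j=1}^J\Delta(\sigma_{j-1},\rho_j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The number $b(\sigma,\rho)=\{\sigma\}+\rho-\{\sigma+\rho\}$ is an integer in $[0,\rho+1)$. Take the two-sided string in base $Q$ with digit $(Q-1)\{\sigma\}$ at the positions $e\ge0$ and digit $(Q-1)\{\sigma+\rho\}$ at the positions $e<0$. Add $b(\sigma,\rho)$ at position $0$. As the digits are at most $Q-2$, only the positions $0\le e\le a$ change, where $a=\lceil\log_Q(\rho+1)\rceil$.

Rewrite the string in base $q$. For each position $e$, count the nonzero words of length $k$ whose lowest digit lies in that position. Subtract $T\varphi(\sigma)$ from this vector if $e\ge0$, and $T\varphi(\sigma+\rho)$ if $e<0$. The result vanishes unless $-k<e\le a$. Let $\Delta(\sigma,\rho)$ be its sum over $e$. Then (a) holds.

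For (b), write
\[
 y=\sum_{j=1}^Jb(\sigma_{j-1},\rho_j)Q^{e_j}+\sum_{j=1}^{J-1}\{\sigma_j\}(Q^{e_j}-Q^{e_{j+1}}).
\]
The second sum has the digit $(Q-1)\{\sigma_j\}$ at the positions $e_{j+1}\le e<e_j$. So near $e_j$ the expansion of $y$ is the string that defines $\Delta(\sigma_{j-1},\rho_j)$. By the gap condition, no word of length $k$ meets two junctions. The formula follows.
\end{proof}

The next lemma explains why the only modulus in~\eqref{local} is $q-1$. It is a qualitative relative of Gelfond's theorem~\cite{Ge} on digit sums in arithmetic progressions.

\begin{lem}\label{lem:group}
Let $m'$ and $M$ be positive integers. The subgroup of $\Lambda/M\Lambda$ generated by the vectors
\[
 \cc(a+b)-\cc(a)-\cc(b),\qquad a,b\text{ positive multiples of }m',
\]
contains $\cc(y)-\cc(y')$ whenever $y\equiv y'\pmod{q-1}$.
\end{lem}

\begin{proof}
Let $\chi$ be a character of $\Lambda/M\Lambda$ that is trivial on this subgroup, and put $\eta(y)=\chi(\cc(y))$. It suffices to show that $\eta$ has period $q-1$. From the definition of $\cc$,
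\[
 \eta(qy)=\eta(y),\qquad \eta(y+q^ey')=\eta(y)\eta(y')\quad\text{for all large }e.
\]
We have $\eta(a+b)=\eta(a)\eta(b)$ on multiples of $m'$, so $\eta=1$ on multiples of $m'M$. By the first identity, $\eta=1$ on multiples of $M'$, the largest divisor of $m'M$ coprime to $q$.

Below, $e$ is large and $q^e\equiv1\pmod{M'}$. If $M'$ divides $y+y'$, then $\eta(y)\eta(y')=\eta(y+q^ey')=1$. Fixing $y'$, we see that $\eta(y)$ depends only on $y$ modulo $M'$. For arbitrary $y$ and $y'$ it follows that $\eta(y+y')=\eta(y+q^ey')=\eta(y)\eta(y')$. Hence $\eta(y)=\zeta^y$ for some $\zeta$, and $\eta(q)=\eta(1)$ gives $\zeta^{q-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already seen that~\eqref{local} is necessary. Let $x_0$ be a solution, taken from a fixed complete residue system of large integers. Replace $p_i(x)$ by $p_i((q-1)x+x_0)$ and $N$ by $(N-x_0)/(q-1)$, at the cost of decreasing $\eps$ and $\alpha$. (A similar shift is used in~\cite{HLS}.) We may then assume that all coefficients of the $p_i$ are positive and that
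\begin{equation}\label{allcong}
 p_i(n)\equiv y_i\pmod{q-1}\qquad\text{for all }n\in\Z.
\end{equation}

Put $L=\log_qN$. For large $N$ the vectors $\cc(y_i)/(h_iL)$ lie in a fixed compact subset of $\Pi$. By compactness, it is enough to fix $\pi=(\pi_i)\in\Pi^r$ and find $\alpha>0$ such that the conclusion holds whenever $N$ is large and
\begin{equation}\label{near}
 \bigl|\cc(y_i)/(h_iL)-\pi_i\bigr|<\alpha\qquad(1\le i\le r).
\end{equation}

\smallskip
\emph{Step 1: the periodic words.} Let $m$ and $C_0$ be as in Proposition~\ref{prop:key}, and let $s=\dim V$. For $\theta=(\theta_{i,b})\in\R^{rs}$, with $1\le i\le r$ and $1\le b\le s$, put $\theta_{i,0}=0$ and $\theta_{i,s+1}=1$. Call $\theta$ \emph{generic} if $\theta_{i,0}<\dots<\theta_{i,s+1}$ for each $i$, and $\sum c_{i,b}\theta_{i,b}\notin\Z$ for every nonzero $(c_{i,b})\in\Z^{rs}$ with $|c_{i,b}|\le hC_0$. The generic points form a nonempty open set.

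There are a generic point $\theta^0$ and numbers $\sigma_{i,b}\in\G$, $0\le b\le s$, such that the affine map $\Psi^0:\R^{rs}\to V^r$ given by
\[
 \Psi^0_i(\theta)=\sum_{b=0}^s(\theta_{i,b+1}-\theta_{i,b})\,\varphi(m\sigma_{i,b})
\]
is invertible and sends $\theta^0$ to $\pi$. To see this, start with any generic $\theta$. For each $i$, take a small $s$-dimensional simplex in $\Pi$ in which $\pi_i$ has barycentric coordinates $\theta_{i,b+1}-\theta_{i,b}$. Then move its vertices to nearby rational points; the barycentric coordinates change only slightly. Fix a closed ball $U$ about $\theta^0$ that consists of generic points.

\smallskip
\emph{Step 2: the polynomial.} Take indeterminates $\xi_{i,b}$ for $1\le b\le s$, and put $\xi_{i,0}=1$ and $\xi_{i,s+1}=x$. Apply Proposition~\ref{prop:key} with $D=d$, and replace every $t_{i,e}$ by
\[
 \tau_i=\sum_{b=0}^s\sigma_{i,b}(\xi_{i,b+1}-\xi_{i,b}).
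\]
This turns $f$ into a polynomial $F_0\in\G[x,\xi]$. It has degree at most $C_0$ in $\xi$, and total degree less than $H=(d+C_0)d^2+C_0+1$. The sum of its coefficients is an integer, since the coefficients of each $\tau_i$ have sum $0$.

Let $\ell$ be the least common denominator of the coefficients of $F_0$, and choose $Q=q^T\equiv1\pmod{\ell^h}$ with $T\ge1$. Make the nonzero coefficients of $F_0$ positive by adding multiples of $\ell^h$, and call the result $F_1$. With one more indeterminate $g$, set
\[
 F=F_1+\ell^hg\,x^H.
\]
Then $p_i(F)$ has coefficients in $\mathcal Q$, and $p_i(F)-p_i(F_0)$ has integer coefficients.

For $\theta\in U$, give $x$ weight $1$ and $\xi_{i,b}$ weight $\theta_{i,b}$, and write $|\mu|$ for the weight of a monomial $\mu$ in $x$ and $\xi$. By genericity we can write
\[
 p_i(F)=\sum_jR_{ij}(g)\,\mu_{ij},\qquad|\mu_{i1}|>|\mu_{i2}|>\cdots,
\]
with the same order for all $\theta\in U$. Here $\mu_{i1}=x^{h_iH}$ and
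\begin{equation}\label{top}
 R_{i1}(g)=a_{i,h_i}\ell^{hh_i}g^{h_i},\qquad\deg R_{ij}<h_i\quad(j\ge2).
\end{equation}
Only the constant terms of the $R_{ij}$ can fail to be integers. Put $\varsigma_{ij}=\sum_{l\le j}R_{il}(0)$, so that $\varsigma_{i0}=0$ and the last $\varsigma_{ij}$ is an integer. Define the affine map
\[
 \Phi_i(\theta)=\sum_j\bigl(|\mu_{ij}|-|\mu_{i,j+1}|\bigr)\varphi(\varsigma_{ij}),
\]
the sum being over pairs of consecutive monomials. We claim that, uniformly for $\theta\in U$,
\begin{equation}\label{approx}
 \Phi_i(\theta)=h_id^3\,\Psi^0_i(\theta)+O(d^2)\qquad(d\to\infty).
\end{equation}

Let $\Sigma(v)$ be the sum of the coefficients of the monomials of weight greater than $v$ in $p_i(F_0)$. Since $\varphi$ has period $1$, we have $\Phi_i(\theta)=\int_0^\infty\varphi(\Sigma(v))\,dv$. By Proposition~\ref{prop:key},
\[
 p_i(F_0)=m\tau_i\sum_{0\le e<h_id^3}x^e+\sum_{e\in\mathcal E}G_e(\tau_1,\dots,\tau_r)x^e,
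\]
where $|\mathcal E|\ll d^2$ and the $G_e$ are integer polynomials of degree at most $hC_0$. The monomials of $G_e(\tau)x^e$ have weights in $[e,e+hC_0]$, and their coefficients add up to the integer $G_e(0)$. So, for $v$ outside a set of measure $O(d^2)$, the second sum contributes an integer to $\Sigma(v)$. The first sum contributes $m\sigma_{i,b}$ if $v<h_id^3$ and $\theta_{i,b}<\{v\}<\theta_{i,b+1}$, and it contributes $0$ if $v>h_id^3$. This proves~\eqref{approx}.

By~\eqref{approx}, the affine map $\Psi=(\Phi_i/(h_iH))_i$ tends to $\Psi^0$ as $d\to\infty$. We now fix $d$ so large that $\Psi$ is invertible and $\Psi^{-1}(\pi)$ is an interior point of $U$.

The expression
\[
 \mathcal L_i(\lambda,P)=TP\,\Phi_i(\lambda/P)
\]
is linear in $(\lambda,P)\in\R^{rs}\times\R$, and it sends integer points into $\Lambda$. Put $\mathcal L=(\mathcal L_i)_i$. As $\Psi$ is invertible, there is an integer $M\ge1$ with
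\begin{equation}\label{index}
 M\Lambda^r\subseteq\mathcal L(\Z^{rs},0).
\end{equation}

\smallskip
\emph{Step 3: the switches.} Put $m_i=h_i!\,a_{i,h_i}\ell^{hh_i}$, and let $\mathcal H_i$ be the finite group of Lemma~\ref{lem:group} for $m'=m_i$. Choose a finite list of pairs $(a,b)$ of positive multiples of $m_i$, with repetitions allowed, such that every element of $\mathcal H_i$ is the sum of $\cc(a+b)-\cc(a)-\cc(b)$ over some sublist. We call the entries of the list \emph{switches of order $i$}.

Give each such switch two sets $\mathcal A$ and $\mathcal B$ of $h_i$ indices each, all these sets being disjoint. Choose positive integers $g_v$ with
\[
 m_i\prod_{v\in\mathcal A}g_v=a,\qquad m_i\prod_{v\in\mathcal B}g_v=b.
\]
With indeterminates $X_v$, the \emph{relation} of the switch is the Laurent monomial $\prod_{v\in\mathcal A}X_v/\prod_{v\in\mathcal B}X_v$.

For each set $I$ of switches, choose positive integers $\omega_v=\omega_v(I)$ with the following property: two monomials of degree at most $h$ have the same image under $X_v\mapsto X^{\omega_v}$ exactly when their quotient lies in the group generated by the relations of the switches in $I$. This is possible because the exponent vectors of the relations generate a primitive sublattice, whose orthogonal complement contains $(1,\dots,1)$. In that complement we need only avoid finitely many proper subspaces.

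Add one more index $0$, with $\omega_0$ independent of $I$ and greater than all the $h\omega_v(I)$. The property just stated still holds. For a positive integer $g_0$, to be chosen in Step 4, put
\[
 \Gamma_I(X)=\sum_vg_vX^{\omega_v},\qquad
 \kappa_i(I)=\sum_j\sum_\rho\Delta(\varsigma_{i,j-1},\rho),
\]
where $\rho$ runs over the nonzero coefficients of $R_{ij}(\Gamma_I(X))$, with multiplicity.

Suppose that we add to $I$ a switch $(a,b)$ of order $i$. We claim that $\kappa_1,\dots,\kappa_{i-1}$ do not change, and that $\kappa_i$ increases by
\begin{equation}\label{switch}
 \cc(a+b)-\cc(a)-\cc(b).
\end{equation}
Indeed, if two monomials of degree at most $h_i$ become identified, then their quotient involves the new relation. Different switches use different variables, so the two monomials must be $\prod_{\mathcal A}X_v$ and $\prod_{\mathcal B}X_v$. Neither was identified with another monomial before. For a polynomial $R$ of degree less than $h_i$, the multiset of nonzero coefficients of $R(\Gamma_I)$ is therefore unchanged. By~\eqref{top}, the only remaining case is $R_{i1}$. There the two coefficients $a$ and $b$ are replaced by the single coefficient $a+b$. Since $\varsigma_{i0}=0$, the claim follows from Lemma~\ref{lem:count}(a).

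\smallskip
\emph{Step 4: the integer $n$.} Implied constants may now depend on everything fixed so far, but not on $\alpha$. We take $\alpha$ small, and then $N$ large. Let $K=\lceil2h\alpha L\rceil$, and let $P$ be the largest multiple of $M$ with
\[
 Z:=\ell^hQ^{HP+K\omega_0}\le\tfrac12N^{1-\alpha}.
\]
Put $g_0=\lceil N/Z\rceil$. Then $g_0\asymp N^\alpha$, and the coefficients of the $R_{ij}(\Gamma_I)$ are $O(N^{h\alpha})$. Hence
\begin{equation}\label{sizes}
 THP=(1+O(\alpha))L,\qquad\kappa_i(I)=O(\alpha L).
\end{equation}

For $\lambda\in\Z^{rs}$ with $\lambda/P\in U$, let $n=n(\lambda,I)$ be the value of $F$ at
\[
 x=Q^P,\qquad\xi_{i,b}=Q^{\lambda_{i,b}},\qquad g=\Gamma_I(Q^K).
\]
It is an integer, because $Q\equiv1\pmod\ell$ and the coefficients of $F_1$ have an integer sum. Moreover $n-g_0Z$ is nonnegative and $o(Z)$, so $N\le n\le N+N^{1-\alpha}$.

Expand $p_i(n)$ by means of the coefficients of the $R_{ij}(\Gamma_I)$. The exponents of $Q$ that belong to a given $j$ are $P|\mu_{ij}|$ plus multiples of $K$ of size $O(K)$. Only the coefficient at $P|\mu_{ij}|$ can be nonintegral. The differences $|\mu_{ij}|-|\mu_{i,j+1}|$ are bounded below on $U$. So, for small $\alpha$, the exponents belonging to different $j$ do not interlace, and all gaps are at least $K$. Lemma~\ref{lem:count}(b) applies and gives
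\begin{equation}\label{formula}
 \cc(p_i(n))=\mathcal L_i(\lambda,P)+\kappa_i(I).
\end{equation}

First use~\eqref{formula} with any $\lambda\in M\Z^{rs}$ such that $\lambda/P\in U$. It shows that $\kappa_i(I)$ lies in $\Lambda$ and is congruent to some $\cc(p_i(n))$ modulo $M\Lambda$. By~\eqref{allcong} and Lemma~\ref{lem:group}, the class of $\cc(y_i)-\kappa_i(I)$ lies in $\mathcal H_i$ for every $I$. Start with $I$ empty, and add suitable switches of order $1$, then of order $2$, and so on. By~\eqref{switch} we reach a set $I$ with
\[
 \kappa_i(I)\equiv\cc(y_i)\pmod{M\Lambda}\qquad(1\le i\le r).
\]

Since $M$ divides $P$, the inclusion~\eqref{index} now provides $\lambda\in\Z^{rs}$ with $\mathcal L_i(\lambda,P)=\cc(y_i)-\kappa_i(I)$ for all $i$. By~\eqref{near} and~\eqref{sizes}, we have $\Psi(\lambda/P)=\pi+O(\alpha)$. Hence $\lambda/P\in U$ if $\alpha$ is small. Then~\eqref{formula} gives $\cc(p_i(n))=\cc(y_i)$ for $n=n(\lambda,I)$, as required.
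\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}\label{sec:pos}

Here the $t_{i,e}$ become blocks of $P$ digits. Implied constants depend only on $q$ and the $p_i$. The assertion is trivial unless $\eps$ is small and $P$ is large, so we assume both. Put
\[
 X=q^P,\quad d=\lfloor\eps^{-1/3}/2\rfloor,\quad H=\lfloor L/P\rfloor-3,\quad D=\lfloor H/d^2\rfloor-4C_0.
\]
Since $8d^3\le L/P$ and $P\ge\log L$, we have
\begin{equation}\label{params}
 2\le d\le D\le L\le X^2,\qquad Dd^2P=L-O(L/d).
\end{equation}

Write $y_i=\sum_eb_{i,e}X^e$ in base $X$. Any $m$ consecutive integers include a multiple of $m$. So, by changing $O(1)$ of the lowest $q$-ary digits of $b_{i,ed^2}$, we obtain a multiple $mt_{i,e}$ of $m$ with $1\le mt_{i,e}\le X-2$. Set
\[
 y_i^*=m(1+X+\dots+X^{d^2-1})\sum_{e<h_iD}t_{i,e}X^{ed^2}.
\]
By hypothesis, $\sum_e\dist(b_{i,e},b_{i,e+1})\le\eps L$. The triangle inequality and~\eqref{params} give
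\begin{equation}\label{star}
 \dist(y_i^*,y_i)\ll d^2\eps L+L/P+L/d\ll L/d+L/P.
\end{equation}

Let $f\in\Z[x]$ be the polynomial of Proposition~\ref{prop:key} for these values $t_{i,e}$. Then $\|f\|\le X^{3C_0}$ and $|f(X)|\le X^H$. Take
\[
 n=f(X)+\gamma X^H(X-1),
\]
where $\gamma$ is any integer with
\[
 q^{L-1}+X^H\le\gamma X^H(X-1)<q^L-X^H.
\]
Every such $n$ has exactly $L$ digits. There are at least $X^2/q-2\ge X$ choices of $\gamma$, and all are less than $X^4$.

By Proposition~\ref{prop:key}(c) and the binomial theorem, the polynomial $p_i(f+\gamma x^H(x-1))-p_i(f)$ is sparse. Together with part (b), this shows that $p_i(n)=y_i^*+S(X)$, where $S$ has $O(Dd)$ terms and $\|S\|\le X^{O(1)}$. By Lemma~\ref{lem:carry}, the lowest $h_iDd^2$ digits of $p_i(n)$ and $y_i^*$ in base $X$ agree with $O(Dd)$ exceptions. These account for $O(L/d)$ digits in base $q$. By~\eqref{params}, $p_i(n)$ has only $O(L/d)$ further digits in base $q$. Thus $\dist(p_i(n),y_i^*)\ll L/d$, and~\eqref{star} completes the proof.\qed

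\section{Proof of Theorem~\ref{thm:equal}}\label{sec:equal}

Let $h$ be the largest degree, and write $p_i(x)=p_i(0)+\ell_i(x,x^2,\dots,x^h)$ with linear forms $\ell_i$. These forms are linearly independent, so the image of $\Z^h$ under $(\ell_1,\dots,\ell_r)$ contains $M\Z^r$ for some $M\ge1$.

For $2\le a\le h$, let $v_a=(0,\dots,0,B^a,\dots,B^h)$. We fix the integer $B$ so large that $\ell_i(v_a)>0$ whenever $a\le\deg p_i$. For larger $a$ we have $\ell_i(v_a)=0$.

Let $(\beta_i)\in[0,q-1]^r$, let $T$ be large, and put $X=q^T$. We can choose $v_1\in\Z^h$ with
\[
 1\le\ell_i(v_1)\le X-2,\qquad s_q(\ell_i(v_1))=\beta_iT+O(1),
\]
since making an integer divisible by $M$ costs only $O(1)$ digits. With $T$ fixed, let $L=TE$ and $E\to\infty$, and put
\[
 \mathbf y=(y_1,\dots,y_h)=\sum_{a=1}^hv_a\sum_{(a-1)E\le e<aE}X^e.
\]
Then $\ell_i(\mathbf y)$ has $E\deg p_i$ digits in base $X$, all in $[1,X-2]$, and
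\begin{equation}\label{sumy}
 s_q(\ell_i(\mathbf y))=(\beta_i+O(1/T))L,
\end{equation}
with an implied constant independent of $T$.

We have $y_j=\sum_{a=0}^j\rho_aX^{aE}$ with fixed $\rho_a\in(X-1)^{-1}\Z$. For $(a-1)E<e\le aE$, the number $y_j/X^e$ is congruent modulo $1$ to $\sum_{b\ge a}\rho_b$ plus a term $O_T(X^{(a-1)E-e})$ whose sign does not depend on $e$. So the base $X$ digits of $y_j\bmod q^{jL}$ are constant on each of these ranges, with $O_T(1)$ exceptions.

Apply Corollary~\ref{cor:per} to these residues and the polynomials $x,\dots,x^h$. As $y_j=O_T(q^{jL})$, we get an $n$ with $L$ digits such that each $n^j-y_j$ is a sum of $O_T(L^{3/4})$ terms $\pm X^e$. The same is then true of $p_i(n)-\ell_i(\mathbf y)$. Since $p_i(n)$ has $L\deg p_i+O(1)$ digits, Lemma~\ref{lem:carry} with $c\ll_T\log L$ gives
\[
 s_q(p_i(n))=s_q(\ell_i(\mathbf y))+o(L).
\]
The theorem follows from~\eqref{sumy} on letting $E\to\infty$ and then $T\to\infty$.\qed

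\section{Conclusions and further work}\label{sec:conc}

Theorem~\ref{thm:main} determines the possible block counts of polynomial values when all frequencies are positive. Some such hypothesis is needed. A decimal repunit $11\cdots1>1$ may be a square modulo $9$, but it is never a square, and it has no other anagram. It would be interesting to know how slowly the number of occurrences of the rarest digit may grow in Corollary~\ref{cor:anagram}. Corollary~\ref{cor:per} reduces an unwanted digit to $O(L^{3/4})$ occurrences, but our method does not remove it altogether. In particular, we do not know whether for every $h$ there are infinitely many $h$-th powers with no decimal digit $0$.

The exponent $\alpha$ in Theorem~\ref{thm:main} is small, and we obtain no asymptotic count. Our results therefore do not decide Gelfond's problem, or G.~Melfi's conjecture~\cite{Me} on the number of $n$ with $s_2(n)=s_2(n^2)$. They do show that a general counting formula must contain a contribution from polynomial identities, which takes over from the probabilistic term when the frequencies are far from uniform.

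Finally, the construction is tied to one base. We have no counterpart of Theorem~\ref{thm:main} for $p_1(n)$ and $p_2(n)$ written in multiplicatively independent bases, a setting also proposed in~\cite{HLS}.

\begin{thebibliography}{99}

\bibitem{BK}
N. L. Bassily, I. K\'atai, Distribution of the values of $q$-additive functions on polynomial sequences, \textit{Acta Math. Hungar.} \textbf{68} (1995), 353--361.

\bibitem{CD}
D. Coppersmith, J. Davenport, Polynomials whose powers are sparse, \textit{Acta Arith.} \textbf{58} (1991), 79--87.

\bibitem{DT}
C. Dartyge, G. Tenenbaum, Congruences de sommes de chiffres de valeurs polynomiales, \textit{Bull. London Math. Soc.} \textbf{38} (2006), 61--69.

\bibitem{DMR}
M. Drmota, C. Mauduit, J. Rivat, The sum-of-digits function of polynomial sequences, \textit{J. London Math. Soc. (2)} \textbf{84} (2011), 81--102.

\bibitem{Er}
P. Erd\H os, On the number of terms of the square of a polynomial, \textit{Nieuw Arch. Wiskunde (2)} \textbf{23} (1949), 63--65.

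\bibitem{Ge}
A. O. Gelfond, Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees, \textit{Acta Arith.} \textbf{13} (1968), 259--265.

\bibitem{HLS}
K. G. Hare, S. Laishram, T. Stoll, Stolarsky's conjecture and the sum of digits of polynomial values, \textit{Proc. Amer. Math. Soc.} \textbf{139} (2011), 39--49.

\bibitem{Li}
B. Lindstr\"om, On the binary digits of a power, \textit{J. Number Theory} \textbf{65} (1997), 321--324.

\bibitem{MS}
M. G. Madritsch, T. Stoll, On simultaneous digital expansions of polynomial values, \textit{Acta Math. Hungar.} \textbf{143} (2014), 192--200.

\bibitem{MR}
C. Mauduit, J. Rivat, La somme des chiffres des carr\'es, \textit{Acta Math.} \textbf{203} (2009), 107--148.

\bibitem{Me}
G. Melfi, On simultaneous binary expansions of $n$ and $n^2$, \textit{J. Number Theory} \textbf{111} (2005), 248--256.

\bibitem{Sa}
J. C. Saunders, Sums of digits in $q$-ary expansions, \textit{Int. J. Number Theory} \textbf{11} (2015), 593--611.

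\bibitem{Sp}
L. Spiegelhofer, Thue--Morse along the sequence of cubes, arXiv:2308.09498.

\bibitem{St78}
K. B. Stolarsky, The binary digits of a power, \textit{Proc. Amer. Math. Soc.} \textbf{71} (1978), 1--5.

\bibitem{St12}
T. Stoll, The sum of digits of polynomial values in arithmetic progressions, \textit{Funct. Approx. Comment. Math.} \textbf{47} (2012), 233--239.

\bibitem{St16}
T. Stoll, On digital blocks of polynomial values and extractions in the Rudin--Shapiro sequence, \textit{RAIRO Theor. Inform. Appl.} \textbf{50} (2016), 93--99.

\end{thebibliography}
\end{document}
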